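\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\om{\omega}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\B{\mathfrak B}
\def\D{\mathcal D}
\def\uu{\mathfrak u}
\def\g{\mathfrak g}
\def\id{\mathrm{id}}
\def\ord{\operatorname{ord}}
\def\Rad{\operatorname{Rad}}

\begin{document}

\title[Quasitriangular pointed Hopf algebras]
{Quasitriangular Pointed Hopf Algebras and Restricted Two-parameter Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the finite-dimensional quasitriangular pointed Hopf algebras over an algebraically closed field of characteristic $0$, together with all their $R$-matrices and with no assumption on the group of group-like elements. We determine which of them are factorizable and find their ribbon elements. As an application, we decide for every simple Lie algebra $\g$ when the restricted two-parameter quantum group $\uu_{r,s}(\g)$ is quasitriangular, ribbon, or a Drinfel'd double. In type $G_2$, the sufficient condition of Hu and Wang turns out to be necessary for being a double, while a ribbon structure exists exactly when the orders of $r$ and $s$ are prime to $3$. We also show that every $R$-matrix of a small quantum group is, up to reversal, given by Lusztig's ansatz, which answers a question of Lentner and Nett.
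\end{abstract}

\maketitle

\section{Introduction}

Quasitriangular Hopf algebras were introduced by Drinfel'd \cite{Dr}. Their module categories are braided, and the ribbon and factorizable ones give invariants of links and $3$-manifolds. The best known finite-dimensional examples, the small quantum groups, are pointed. Pointed Hopf algebras with abelian group of group-like elements are well understood through the work of Andruskiewitsch--Schneider \cite{AS1,AS2}, Heckenberger \cite{He1,He2} and Angiono \cite{An}, whereas for arbitrary groups their classification is open. It is natural to ask which pointed Hopf algebras are quasitriangular, and what their $R$-matrices are. Answers are known for group algebras \cite{Da}, for triangular structures \cite{Ge,AEG}, and for bosonizations of quantum linear spaces \cite{Ne,BN}. The closest result is due to Masuoka \cite{Ma2}, who treated the \emph{minimal} quasitriangular pointed Hopf algebras, that is, those generated by the tensor factors of $R$. For small quantum groups, Lentner--Nett \cite{LN} and Lentner--Ohrmann \cite{LO} found the $R$-matrices given by Lusztig's ansatz, and \cite{LN} asks whether there are others.

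\medskip

The restricted two-parameter quantum groups $\uu_{r,s}(\g)$ are a good test of such questions. Let $\ell$ be the least common multiple of the orders of $r$ and $s$, and write $r=\theta^y$, $s=\theta^z$ with $\theta$ a primitive $\ell$th root of unity. Hu and Wang \cite{HW1} constructed $\uu_{r,s}(G_2)$ and proved that it is the Drinfel'd double of its Borel subalgebra $\mathfrak b$, and has a ribbon element, provided that
\begin{equation}\label{HW}
\bigl(3(y^2+yz+z^2),\,\ell\bigr)=1 .
\end{equation}
Sufficient conditions of the same kind are known in types $A$, $B$ and $F_4$ \cite{BW,HW2,CHW}. In all these works the $R$-matrix comes from the isomorphism with the double, so they give no information when the condition fails. Hu and Xu \cite{HX} have drawn attention to these remaining cases in connection with non-semisimple topological field theories.

\medskip

In this paper, we classify all finite-dimensional quasitriangular pointed Hopf algebras $(H,R)$ up to isomorphism (Theorem \ref{main}). They correspond bijectively to data $(G,R_0,V,W,t)$. Here $G$ is a finite group, $R_0$ is an $R$-matrix of its group algebra, $V$ is a $G$-module with a finite-dimensional Nichols algebra, $W$ is a $G$-module of transparent odd vectors, and $t\in W\ot W$ is an invariant tensor. The Nichols algebra of $V$ is of diagonal type, so the possible braidings are those listed in \cite{He2}. We assume neither that $G$ is abelian, nor that $R$ is minimal, nor that $H$ is generated by group-like and skew-primitive elements. The main point is to control the skew-primitive elements that do not occur in $R$. Factorizability and ribbon elements can then be read off from the datum (Theorems \ref{fact} and \ref{ribbon}). We do not address the classification up to braided equivalence of module categories.

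\medskip

For $\uu_{r,s}(\g)$ this gives necessary and sufficient conditions in every type. We prove that $\uu_{r,s}(\g)$ is quasitriangular if and only if it is a Drinfel'd twist of $D(\mathfrak b)$, and we express this by arithmetic conditions on $y,z,\ell$. We count the $R$-matrices and ribbon elements, and decide when $\uu_{r,s}(\g)$ itself is a double. In type $G_2$ the result reads as follows (Corollary \ref{G2}). Condition \eqref{HW} is necessary and sufficient for $\uu_{r,s}(G_2)$ to be the double of some Hopf algebra. On the other hand, $\uu_{r,s}(G_2)$ is quasitriangular if and only if $3\nmid\ell$, and then it has exactly $2\ell^4$ $R$-matrices, all of them ribbon and some of them factorizable.

\medskip

The paper is arranged as follows. In Section 2, we collect the facts on Nichols algebras and doubles that we use. In Section 3, we attach a quasitriangular Hopf algebra to each datum, and in Section 4 we prove that there are no others. In Section 5, we determine the $R$-matrices of small quantum groups and compare $\uu_{r,s}(\g)$ with $D(\mathfrak b)$. In Section 6, we treat factorizability and ribbon elements.

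\section{Nichols algebras and Drinfel'd doubles}

The ground field $\K$ is algebraically closed of characteristic $0$. Apart from tensor algebras and Nichols algebras, all Hopf algebras are assumed to be finite-dimensional.

\subsection{Pointed Hopf algebras}
We refer to \cite{Mo,AS1} for the following. The Nichols algebra $\B(X)$ of a Yetter--Drinfel'd module $X$ over a group is the quotient of $T(X)$ by the largest coideal contained in $\bigoplus_{k\ge2}X^{\ot k}$. It depends only on the braiding $c$ of $X$. If it is finite-dimensional, its top component has dimension $1$.

Let $H$ be a pointed Hopf algebra and $G=G(H)$. The elements of
$$
P_g(H)=\{x\in H\mid \Delta(x)=x\ot1+g\ot x\}
$$
are said to have \emph{degree} $g$. We have $P_1(H)=0$. A Hopf algebra map defined on $H$ is injective if it is injective on every $P_g(H)$. For $x$ of degree $g$, put $[x,x']_c=xx'-(gx'g^{-1})x$. An element $x$ has \emph{weight} $\chi\in\widehat N$ for an abelian subgroup $N$ if $gxg^{-1}=\chi(g)x$ for all $g\in N$.

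The graded Hopf algebra associated with the coradical filtration has the form $\operatorname{gr}H=B\#\K G$. The Yetter--Drinfel'd module
$$
B(1)=\bigoplus_g P_g(H)/\K(1-g)
$$
is the \emph{infinitesimal braiding} of $H$. It generates a copy of $\B(B(1))$ in $B$, and $B(k)$ embeds into $B(1)^{\ot k}$.

\begin{theorem}\label{known}
$(1)$ \cite{An} If $G$ is abelian, then $B=\B(B(1))$.

$(2)$ \cite{Gr} If $c^2=\id$ on $X\ot X'$, then $\B(X\oplus X')\cong\B(X)\ot\B(X')$ as vector spaces. This algebra is defined by the relations of $\B(X)$ and $\B(X')$ together with $[x,x']_c=0$ for $x\in X$, $x'\in X'$.

$(3)$ \cite{He1} Let $X$ have a diagonal braiding $(q_{ij})$, where the $q_{ii}\ne1$ are roots of unity and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ with $0\le -a_{ij}<\ord q_{ii}$ for $i\ne j$. Put $a_{ii}=2$. Then $\dim\B(X)<\infty$ if and only if the Cartan matrix $(a_{ij})$ is of finite type. In this case $\B(X)$ has a PBW basis with one generator for each positive root $\alpha=\sum k_i\alpha_i$, of height $\ord\prod_{i,j}q_{ij}^{k_ik_j}$.
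\end{theorem}

Recall also that a diagonal braiding with some $q_{ii}=1$ has an infinite-dimensional Nichols algebra. The next lemma is essentially known (cf. \cite{Ge,Ma2}).

\begin{lemm}\label{both}
Assume that $A$ and $A^*$ are both pointed. Then $\Gamma=G(A)$ is abelian and $A=\B(X)\#\K\Gamma$, where $X=\bigoplus_g\bigl(P_g(A)\cap\Rad A\bigr)$. In particular, this decomposition and its grading are preserved by Hopf algebra isomorphisms.
\end{lemm}
\begin{proof}
The Jacobson radical $\Rad A=(\K G(A^*))^\perp$ is a Hopf ideal, and $A/\Rad A$ is commutative of dimension $|G(A^*)|$. As $\K\Gamma$ is semisimple, it embeds into $A/\Rad A$. By symmetry $|\Gamma|=|G(A^*)|$. Thus $\Gamma$ is abelian and $A=B\#\K\Gamma$, where $B$ is a connected braided Hopf algebra whose space of primitive elements $P(B)$ is $X$.

By Theorem \ref{known} (1), $X$ generates $B$ and $\dim B=\dim\B(X)$. So $X$ maps onto $B^+/(B^+)^2=P(B^*)^*$, and $\dim P(B^*)\le\dim P(B)$. The same argument for $A^*$ gives equality, whence $X\cap(B^+)^2=0$. The kernel of $T(X)\to B$ is therefore a coideal contained in degrees $\ge2$. Hence $B$ maps onto $\B(X)$, and the dimensions agree.
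\end{proof}

\subsection{Drinfel'd doubles}\label{dbl}
An \emph{$R$-matrix} of $H$ is an invertible $R\in H\ot H$ such that
$$
R\Delta(h)=\Delta^{op}(h)R,\qquad (\Delta\ot\id)R=R_{13}R_{23},\qquad(\id\ot\Delta)R=R_{13}R_{12}.
$$
Its \emph{reverse} $R_{21}^{-1}$ is again an $R$-matrix. We call $R$ \emph{factorizable} if $R_{21}R$ is a nondegenerate tensor. This property depends only on the braided category of modules (see \cite{Sh}), and it holds for the canonical $R$-matrix of a double.

Put $H_+=\{(\id\ot\xi)R\mid\xi\in H^*\}$ and $H_-=\{(\xi\ot\id)R\mid\xi\in H^*\}$. By Radford \cite{Ra}, these are Hopf subalgebras, and
$$
\phi:H_+^{*\,cop}\longrightarrow H_-,\qquad \xi\mapsto(\xi\ot\id)R,
$$
is a Hopf algebra isomorphism. Moreover, $\phi$ and the inclusion of $H_+$ extend to a Hopf algebra map $D(H_+)\to H$ which sends the canonical $R$-matrix to $R$.

We need the standard description of $D(A)$ for a finite-dimensional $A=\B(X)\#\K\Gamma$ with $\Gamma$ abelian. Choose a basis $x_a$ of $X$, where $x_a$ has degree $g_a$ and weight $\chi_a$. For $\lambda\in\widehat\Gamma$, let $1_\lambda\in\K\Gamma$ be the primitive idempotent with $g1_\lambda=\lambda(g)1_\lambda$, and let $\gamma_\lambda$ be the extension of $\lambda$ to a character of $A$.

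Extend $\{1\}\cup\{x_a\}$ to a multihomogeneous basis $\{b_j\}$ of $\B(X)$. Define $b'_j\in A^*$ by $b'_j(gb_i)=\delta_{ij}$ for all $g\in\Gamma$, and write $\eta_a=x_a'$. Then $A^{*\,cop}=\B(X')\#\K\widehat\Gamma$. Here the $\eta_a$ form a basis of $X'$, the $b_j'$ form a basis of $\B(X')$, and
\begin{equation}\label{dual}
\Delta(\eta_a)=\eta_a\ot1+\gamma_{\chi_a}^{-1}\ot\eta_a,\qquad
\gamma_\lambda\eta_a\gamma_\lambda^{-1}=\lambda(g_a)\eta_a .
\end{equation}
The double $D(A)=A\ot A^{*\,cop}$ is generated by these two Hopf subalgebras, subject to
\begin{equation}\label{cross}
\begin{gathered}
g\gamma_\lambda=\gamma_\lambda g,\qquad g\eta_ag^{-1}=\chi_a(g)^{-1}\eta_a,\qquad
\gamma_\lambda x_a\gamma_\lambda^{-1}=\lambda(g_a)^{-1}x_a,\\
[x_a,\eta_b]_c=\delta_{ab}\,(1-g_a\gamma_{\chi_a}^{-1}).
\end{gathered}
\end{equation}
The bases $1_\lambda b_j$ and $b_j'\gamma_\lambda$ are dual, so the canonical $R$-matrix is
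\begin{equation}\label{can}
\mathcal R=\sum_j(1\ot b_j')\Bigl(\sum_\lambda1_\lambda\ot\gamma_\lambda\Bigr)(b_j\ot1).
\end{equation}

\section{The quasitriangular Hopf algebras $\uu(\D)$}

\subsection{Quasitriangular data}
Let $G$ be a finite group, $N$ an abelian normal subgroup, and $\beta$ a $G$-invariant bicharacter of $\widehat N$. Then
$$
R_0=\sum_{\lambda,\mu\in\widehat N}\beta(\lambda,\mu)\,1_\lambda\ot1_\mu
$$
is an $R$-matrix of $\K G$, which we call \emph{toral}. (Every $R$-matrix of $\K G$ is toral \cite{Da}.) For $\chi\in\widehat N$, define $K_\chi,L_\chi\in N$ by
$$
\mu(K_\chi)=\beta(\mu,\chi)^{-1},\qquad \mu(L_\chi)=\beta(\chi,\mu)\qquad(\mu\in\widehat N).
$$
The maps $K,L:\widehat N\to N$ are $G$-equivariant homomorphisms, and
\begin{equation}\label{KL}
\psi(K_\chi)\,\chi(L_\psi)=1\qquad(\chi,\psi\in\widehat N).
\end{equation}
If $x$ has weight $\chi$ in an algebra containing $\K N$, then $x1_\lambda=1_{\chi\lambda}x$, so that
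\begin{equation}\label{move}
R_0(x\ot1)=(x\ot L_\chi)R_0,\qquad R_0(1\ot x)=(K_\chi^{-1}\ot x)R_0 .
\end{equation}
Replacing $N$ by a larger abelian normal subgroup changes none of the constructions below. When $G$ is abelian, we may thus take $N=G$.

\begin{defi}
A \emph{quasitriangular datum} $\D=(G,R_0,V,W,t)$ consists of a finite group $G$, a toral $R$-matrix $R_0$, finite-dimensional $G$-modules $V$ and $W$, and a $G$-invariant tensor $t\in W\ot W$. We regard $V$ and $W$ as Yetter--Drinfel'd modules by giving the vectors of weight $\chi$ the degree $K_\chi$, and we require:

\smallskip
$(D1)$ \ $K_\chi\ne L_\chi$ for every weight $\chi$ of $V$;

$(D2)$ \ $K_\chi=L_\chi$ and $\chi(K_\chi)=-1$ for every weight $\chi$ of $W$;

$(D3)$ \ $\dim\B(V)<\infty$.

\smallskip
\noindent An isomorphism of data is a group isomorphism preserving $R_0$, together with compatible isomorphisms of the modules $V$ and $W$ preserving $t$.
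\end{defi}

In the dual module $V^*$, we give the vectors of weight $\chi$ the degree $L_\chi$. Put $Y=V\oplus W\oplus V^*$. By \eqref{KL}, $c^2=\id$ on $V\ot V^*$ and on $W\ot Y$. In particular, $\B(W)$ is defined by $[w,w']_c=0$ and has dimension $2^{\dim W}$.

\begin{defi}
Let $\uu(\D)$ be the quotient of $T(Y)\#\K G$ by the relations of $\B(V)$, the relations of $\B(V^*)$, and
\begin{align}
[x,y]_c&=\langle y,x\rangle\,(1-K_\chi L_\chi^{-1})&&(x\in V\text{ of weight }\chi,\ y\in V^*),\label{link}\\
[w,y]_c&=0&&(w\in W\text{ a weight vector},\ y\in Y).\label{ferm}
\end{align}
\end{defi}

For weight vectors, the relations \eqref{link} and \eqref{ferm} are skew-primitive, so $\uu(\D)$ is a Hopf algebra. For $W=0$ it is an instance of Majid's double bosonization \cite{Mj}. For $V=0$ and $G$ abelian, the $R$-matrices constructed below are those of \cite{Ne,BN}.

\subsection{The $R$-matrix}
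Put $X=V\oplus W$ and
$$
A=\B(X)\#\K N,\qquad A'=\B(V^*\oplus W)\#\K N .
$$
Let $\tau\in Y\ot Y$ be the sum of $t$ and the canonical element of $V\ot V^*$. Choose a weight basis $x_a$ of $X$ adapted to $V\oplus W$, and write $\tau=\sum_ax_a\ot y_a$. If $x_a$ has weight $\chi_a$, then $y_a$ has weight $\chi_a^{-1}$ and degree $L_{\chi_a}^{-1}$.

\begin{theorem}\label{exist}
$(1)$ The Hopf algebra $\uu(\D)$ is pointed, with group $G$ and infinitesimal braiding $Y$. Multiplication identifies it with the tensor product of $\B(V)$, $\B(W)$, $\K G$ and $\B(V^*)$, taken in any order. Hence
$$
\dim\uu(\D)=|G|\,2^{\dim W}(\dim\B(V))^2 .
$$

$(2)$ There is a Hopf algebra map $\Psi:D(A)\to\uu(\D)$ which is the identity on $A$ and satisfies $\Psi(\gamma_\lambda)=L_\lambda$, $\Psi(\eta_a)=y_a$. The element
\begin{equation}\label{RD}
R_\D=(\Psi\ot\Psi)(\mathcal R)=\sum_j\bigl(1\ot\Psi(b'_j)\bigr)R_0\,(b_j\ot1)
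\end{equation}
is an $R$-matrix of $\uu(\D)$.
\end{theorem}
\begin{proof}
We use Subsection \ref{dbl} with $\Gamma=N$ and $g_a=K_{\chi_a}$. By \eqref{KL}, $\lambda(g_a)=\chi_a(L_\lambda)^{-1}$. So the braiding of $X'$ is the one obtained by giving $\eta_a$ the weight $\chi_a^{-1}$ and the degree $L_{\chi_a}^{-1}$. The group $G$ acts on $A$, and hence on $D(A)$, by Hopf algebra automorphisms fixing $\mathcal R$. Under this action the $\eta_a$ transform as the basis dual to the $x_a$.

(1) The defining relations show that the multiplication map is onto, for any order of the factors. By \eqref{dual} and \eqref{cross}, the group-like elements $\gamma_\lambda L_\lambda^{-1}$ are central in $D(A)$. Setting them equal to $1$ gives an algebra
$$
\bar D\cong\B(X)\ot\B(X')\ot\K N
$$
on which $G$ acts, with $N$ acting by conjugation. Identifying the two copies of $N$ in $\bar D\#\K G$ gives an algebra structure on
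$$
\bar D\ot_{\K N}\K G\cong\B(X)\ot\B(X')\ot\K G .
$$
In this algebra, $G$, $X$ and the $\eta_a$ with $x_a\in V$ satisfy the defining relations of $\uu(\D)$, by \eqref{cross} and Theorem \ref{known} (2). The resulting map from $\uu(\D)$ is injective on $\B(V)\ot\B(W)\ot\B(V^*)\ot\K G$. This proves the decomposition. The dimension formula follows, since $\dim\B(V^*)=\dim\B(V)$ by Subsection \ref{dbl}.

As $\uu(\D)$ is generated by $G$ and $Y$, it is pointed with group $G$. Its infinitesimal braiding contains $Y$, and equals $Y$ because $\dim\uu(\D)=|G|\dim\B(Y)$.

(2) The assignment $\eta_a\mapsto y_a$ preserves the weights and degrees described above. So it extends to a map $\B(X')\to\B(V^*\oplus W)$, and $\Psi$ is well defined on $A^{*\,cop}$. The first three relations in \eqref{cross} are preserved by \eqref{KL}. The last one becomes \eqref{link} if $x_a,x_b\in V$. Otherwise both of its sides are mapped to $0$, by \eqref{ferm} and $(D2)$.

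Hence $R_\D$ satisfies the two coproduct axioms, and it intertwines $\Delta$ and $\Delta^{op}$ on the image of $\Psi$, which contains $Y$. Since $\tau$ is invariant, $\Psi$ is $G$-equivariant. So $R_\D$ commutes with $g\ot g$ for all $g\in G$.
\end{proof}

Note that $A$ and $A'$ are Hopf subalgebras of $\uu(\D)$, and that
\begin{equation}\label{R1}
R_\D=\sum_{k\ge0}R_k,\qquad R_k\in A(k)\ot A'(k),\qquad R_1=\sum_a(1\ot y_a)R_0(x_a\ot1).
\end{equation}

\section{Classification of quasitriangular pointed Hopf algebras}

Our main result is the following.

\begin{theorem}\label{main}
The assignment $\D\mapsto(\uu(\D),R_\D)$ is a bijection from the isomorphism classes of quasitriangular data onto the isomorphism classes of finite-dimensional quasitriangular pointed Hopf algebras.
\end{theorem}

We divide the proof into several lemmas. Fix a pointed Hopf algebra $H$ with an $R$-matrix $R$, and let $G=G(H)$. The Hopf subalgebras $H_+$ and $H_-\cong H_+^{*\,cop}$ are pointed. By Lemma \ref{both},
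$$
H_\pm=\B(X_\pm)\#\K G_\pm
$$
with $G_\pm$ abelian. We apply Subsection \ref{dbl} to $H_+$. Then \eqref{can} gives $R=\sum_kR_k$ with $R_k\in H_+(k)\ot H_-(k)$.

\begin{lemm}\label{toral}
$(1)$ $N=G_+G_-$ is an abelian normal subgroup of $G$, and $R_0$ is a toral $R$-matrix. For $\chi\in\widehat N$ we have $K_\chi\in G_+$ and $L_\chi\in G_-$, and $L_\chi$ depends only on $\chi|_{G_+}$.

$(2)$ The spaces $X_\pm$ are $G$-stable. A vector of weight $\chi$ has degree $K_\chi$ in $X_+$, and degree $L_\chi$ in $X_-$.

$(3)$ Let $x_a$ be a basis of $X_+$ consisting of vectors of weights $\chi_a\in\widehat N$. There is a basis $y_a$ of $X_-$ such that $\tau=\sum x_a\ot y_a$ is $G$-invariant and
$$
R_1=\sum_a(1\ot y_a)R_0(x_a\ot1),\qquad [x_a,y_b]_c=\delta_{ab}(1-K_{\chi_a}L_{\chi_a}^{-1}).
$$
\end{lemm}
\begin{proof}
Since $R$ commutes with all $g\ot g$, conjugation by $G$ preserves $H_\pm$, and $\phi$ is $G$-equivariant. By Lemma \ref{both}, $G$ preserves $G_\pm$, $X_\pm$ and the gradings, so each $R_k$ is invariant.

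The abelian group $G_-$ acts trivially on itself. As $G_-\cong\widehat{G_+}$ equivariantly, it acts trivially on $G_+$. So $N$ is abelian and normal. We have $R_0=\sum_{\lambda\in\widehat N}1_\lambda\ot L_\lambda$ with $L_\lambda=\phi(\gamma_{\lambda|G_+})$. Thus $R_0$ is toral, with $\beta(\lambda,\mu)=\mu(L_\lambda)$. Every character trivial on $G_+$ is trivial on $K_\chi$, which completes (1).

Choose the $x_a$ homogeneous, of degree $g_a$, and put $y_a=\phi(\eta_a)$. The tensor $\tau$ is invariant because $\phi$ is equivariant. Hence $y_a$ has weight $\chi_a^{-1}$. By \eqref{dual}, $y_a$ has degree $L_{\chi_a}^{-1}$, and $\chi_a(L_\lambda)^{-1}=\lambda(g_a)$ for all $\lambda$. By \eqref{KL}, this means $g_a=K_{\chi_a}$. This proves (2), and (3) follows from \eqref{can} and \eqref{cross}.
\end{proof}

The Hopf algebra maps $\B(X_\pm)\#\K G\to H$ are injective on each space $P_g$, hence injective. Denote their images by $\widetilde H_\pm$, and let $\pi_\pm:\widetilde H_\pm\to\K G$ be the projections. Then
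$$
(\pi_+\ot\id)R=R_0=(\id\ot\pi_-)R,\qquad P_g(\widetilde H_\pm)=\K(1-g)\oplus(X_\pm)_g,
$$
where $(X_\pm)_g$ is the component of degree $g$. For $g\in N$ and $1\ne\chi\in\widehat N$, let $Y_g^\chi$ be the space of elements of $P_g(H)$ of weight $\chi$.

\begin{lemm}\label{skew}
$(1)$ $P_g(H)=\K(1-g)$ for $g\notin N$, and $P_g(H)=\K(1-g)\oplus\bigoplus_{\chi\ne1}Y_g^\chi$ for $g\in N$.

$(2)$ $Y^\chi_g=0$ unless $g=K_\chi$ or $g=L_\chi$.

$(3)$ If $K_\chi\ne L_\chi$, then $Y^\chi_{K_\chi}\subseteq X_+$ and $Y^\chi_{L_\chi}\subseteq X_-$.
\end{lemm}
\begin{proof}
Let $x\in P_g(H)$, and write $x=\sum_\chi x_\chi$ as a sum of weight vectors for $N$ in $H$. The identity $R\Delta(x)=\Delta^{op}(x)R$ reads
\begin{equation}\label{key}
R(x\ot1)-(x\ot g)R=(1\ot x)R-R(g\ot x).
\end{equation}
The left side lies in $H\ot\widetilde H_-$ and the right side in $\widetilde H_+\ot H$. So both lie in $\widetilde H_+\ot\widetilde H_-$. Apply $\id\ot\pi_-$ to the left side and multiply on the right by $R_0^{-1}$. By \eqref{move}, we get
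$$
\sum_\chi x_\chi\ot(L_\chi-g)\in\widetilde H_+\ot\K G .
$$
As $\widetilde H_+$ is $N$-stable, it follows that for every $\chi$,
\begin{equation}\label{alt1}
x_\chi\in\widetilde H_+\quad\text{or}\quad g=L_\chi .
\end{equation}
If $g\notin N$, this gives $x\in P_g(\widetilde H_+)=\K(1-g)$.

Now let $g\in N$. Then $P_g(H)$ is $N$-stable, and we may assume $x=x_\chi\neq0$. Applying $\pi_+\ot\id$ to the right side of \eqref{key}, we get in the same way $(1-gK_\chi^{-1})\ot x\in\K G\ot\widetilde H_-$. That is,
\begin{equation}\label{alt2}
x\in\widetilde H_-\quad\text{or}\quad g=K_\chi .
\end{equation}

Suppose $\chi=1$. Since $L_1=1$ and $P_1(H)=0$, \eqref{alt1} gives $x\in\widetilde H_+$. The vectors of weight $1$ in $X_+$ have degree $K_1=1$, so they vanish, and $x\in\K(1-g)$. This proves (1).

Suppose $\chi\ne1$. If $x\in\widetilde H_+$, then $x\in X_+$ and $g=K_\chi$. If $x\in\widetilde H_-$, then $x\in X_-$ and $g=L_\chi$. Now (2) and (3) follow from \eqref{alt1} and \eqref{alt2}.
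\end{proof}

By Lemma \ref{skew}, the $G$-stable subspace $Y=\bigoplus Y_g^\chi$ of $H$ is a copy of the infinitesimal braiding. It decomposes as $Y=V\oplus W\oplus V'$, where
\begin{equation}\label{VW}
V=\bigoplus_{K_\chi\ne L_\chi}Y^\chi_{K_\chi},\qquad
W=\bigoplus_{K_\chi=L_\chi}Y^\chi_{K_\chi},\qquad
V'=\bigoplus_{K_\chi\ne L_\chi}Y^\chi_{L_\chi}.
\end{equation}
Moreover, $V\subseteq X_+\subseteq V\oplus W$ and $V'\subseteq X_-\subseteq V'\oplus W$.

\begin{lemm}\label{gen}
$H$ is generated by $G$ and $Y$, and $\dim H=|G|\dim\B(Y)$.
\end{lemm}
\begin{proof}
Write $\operatorname{gr}H=B\#\K G$. Since $B(k)$ embeds into $Y^{\ot k}$, the coaction of $\K G$ on $B$ takes values in $\K N\ot B$. So $B\#\K N$ is a coradically graded pointed Hopf algebra with abelian group $N$. By Theorem \ref{known} (1), $B=\B(Y)$.
\end{proof}

The elements of $W$ need not occur in $R$, so their relations cannot be read off from a double. They are forced by finite-dimensionality instead; a related phenomenon appears in \cite{AA}.

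\begin{lemm}\label{odd}
Every weight $\chi$ of $W$ satisfies $\chi(K_\chi)=-1$. Moreover, $[w,y]_c=0$ for all weight vectors $w\in W$ and all $y\in Y$.
\end{lemm}
\begin{proof}
Let $0\ne w\in W$ have weight $\chi$ and degree $g=K_\chi=L_\chi$. By \eqref{KL}, $\chi(g)^2=1$. Since $\dim\B(Y)<\infty$, we get $\chi(g)=-1$.

Let $0\ne y\in Y_h^\psi$, so that $h\in\{K_\psi,L_\psi\}$. In both cases \eqref{KL} gives $\psi(g)\chi(h)=1$. Hence $z=[w,y]_c$ lies in $P_{gh}(H)$, and it has weight $\chi\psi$. If $\chi\psi=1$, then $gh=1$ and $z=0$.

Assume that $\chi\psi\ne1$ and $z\neq0$. Then $z\in Y_{gh}^{\chi\psi}$. With $q=\psi(h)$, the braiding of the pair $y,z$ satisfies
$$
q_{11}=q,\qquad q_{22}=(\chi\psi)(gh)=-q,\qquad q_{12}q_{21}=(\chi\psi)(h)\,\psi(gh)=q^2 .
$$
In particular, $y$ and $z$ are linearly independent. Their span is a braided subspace of $Y$, so its Nichols algebra is finite-dimensional, and $q\ne\pm1$. Theorem \ref{known} (3) applies with
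$$
a_{12}=2-\ord(q),\qquad a_{21}=2-\ord(-q).
$$
The two orders are either $k$ and $2k$ with $k\ge3$ odd, or equal and divisible by $4$. In both cases $a_{12}a_{21}\ge4$. So the Cartan matrix is not of finite type, a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
In Lemma \ref{toral} (3), $y_a$ has weight $\chi_a^{-1}$. Therefore $\tau$ is the sum of a nondegenerate invariant tensor in $V\ot V'$ and an invariant tensor $t\in W\ot W$. The first summand identifies $V'$ with $V^*$. By \eqref{VW} and Lemma \ref{odd}, $\D=(G,R_0,V,W,t)$ is a quasitriangular datum.

The relations of $\B(V)$ and $\B(V^*)$ hold in $H_+$ and $H_-$, respectively. Relation \eqref{link} holds by Lemma \ref{toral} (3), and \eqref{ferm} by Lemma \ref{odd}. So we have a Hopf algebra map $\uu(\D)\to H$. It is bijective by Lemma \ref{gen} and Theorem \ref{exist} (1), and we use it to identify the two algebras.

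Now $H_+$ is a graded Hopf subalgebra of $A=\B(V\oplus W)\#\K N$. Both $R$ and $R_\D$ lie in $A\ot H$, and so they define algebra maps $A^*\to H$. These maps agree in degrees $0$ and $1$, by Lemma \ref{toral} (3) and \eqref{R1}. Since $A^*$ is generated in these degrees, $R=R_\D$. This proves surjectivity.

The datum $\D$ was obtained from $(H,R)$ without any choice, so isomorphic pairs have isomorphic data. It remains to check that $(\uu(\D),R_\D)$ returns $\D$. By \eqref{R1}, its subalgebras $H_+$ and $H_-$ are graded Hopf subalgebras of $A$ and $A'$. Their radicals are their parts of positive degree, so their gradings are those of Lemma \ref{both}. Hence we recover $R_0$ and $R_1$, and therefore $\tau$. Finally, \eqref{VW} recovers $V$ and $W$, by Theorem \ref{exist} (1), $(D1)$ and $(D2)$. \hfill\qed

\begin{coro}
A finite-dimensional quasitriangular pointed Hopf algebra $H$ is generated by group-like and skew-primitive elements, and its infinitesimal braiding is of diagonal type. If $G(H)$ has no nontrivial abelian normal subgroup, then $H$ is a group algebra. \hfill\qed
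\end{coro}

\section{$\uu_{r,s}(\g)$ as a twisted Drinfel'd double}

\subsection{The $R$-matrices of small quantum groups}\label{small}
Let $G$ be a finite abelian group. For $1\le i\le n$, let $\om_i\ne\om_i'$ be elements of $G$ and let $\chi_i\in\widehat G$. Assume that
$$
q_{ij}:=\chi_j(\om_i)=\chi_i(\om_j')^{-1}\qquad(1\le i,j\le n).
$$
Assume also that $(q_{ij})$ has a finite-dimensional Nichols algebra, and that the graph joining $i$ and $j$ when $q_{ij}q_{ji}\ne1$ is connected.

Let $V^+$ have a basis $e_i$ of degrees $\om_i$ and weights $\chi_i$. Let $V^-$ have a basis $\bar f_i$ of degrees $\om_i'^{-1}$ and weights $\chi_i^{-1}$. Define $\uu$ as the quotient of $T(V^+\oplus V^-)\#\K G$ by the relations of $\B(V^+)$ and $\B(V^-)$ and by
\begin{equation}\label{ef}
[e_i,\bar f_j]_c=\delta_{ij}(1-\om_i\om_i'^{-1}).
\end{equation}
This is a cocycle deformation of $\B(V^+\oplus V^-)\#\K G$ \cite{Ma1}. So it has dimension $|G|(\dim\B(V^+))^2$ and infinitesimal braiding $V^+\oplus V^-$.

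We call a bicharacter $\beta$ of $\widehat G$ \emph{admissible} if $K_{\chi_i}=\om_i$ and $L_{\chi_i}=\om_i'$ for all $i$. In that case $\D=(G,R_0,V^+,0,0)$ is a datum with $\uu(\D)=\uu$, and we write $R_\beta=R_\D$.

\begin{theorem}\label{allR}
The $R$-matrices of $\uu$ are exactly the elements $R_\beta$ and $(R_\beta)_{21}^{-1}$ with $\beta$ admissible. They are pairwise distinct.
\end{theorem}
\begin{proof}
Let $R$ be an $R$-matrix. Each of the vectors $e_i,\bar f_i$ lies in one of the three summands \eqref{VW}, and together they form a basis of $Y$. The commutator $[e_i,\bar f_i]_c$ is a nonzero element of $\K G$. So $e_i$ and $\bar f_i$ do not both lie in $V$ or both in $V'$, and by Lemma \ref{odd} neither lies in $W$. Thus $W=0$, $X_+=V$ and $X_-=V'$.

If $q_{ij}q_{ji}\ne1$, then $e_i$ and $e_j$ lie in the same summand, since $c^2=\id$ on $V\ot V'$. By connectedness, $V=V^+$ or $V=V^-$. Reversing $R$ exchanges $H_+$ and $H_-$, hence these two cases.

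If $V=V^+$, then the bicharacter $\beta$ of $R_0$ is admissible by \eqref{VW}. Comparing \eqref{link} with \eqref{ef} shows that the $\bar f_i$ are dual to the $e_i$, so $R=R_\beta$. The last assertion holds because $R$ determines $V$ and $R_0$.
\end{proof}

\begin{remark}
By \eqref{move} and \eqref{RD}, $R_\beta=\Theta R_0$, where $\Theta$ is the canonical element of the pairing between the subalgebras generated by the $e_i$ and by the $\bar f_i\om_i'$. This is the quasi-$R$-matrix, and it does not depend on $\beta$. The algebras $u_q(\g,\Lambda,\Lambda')$ of \cite{LN} are, after passing to the opposite coproduct, of the above form with $\om_i'=\om_i^{-1}$. Thus each of their $R$-matrices is given by Lusztig's ansatz or is the reverse of one that is. This answers the first question in the introduction of \cite{LN}.
\end{remark}

\subsection{Restricted two-parameter quantum groups}
Let $\g$ be a simple Lie algebra of rank $n$ with Cartan matrix $C=(a_{ij})$ and root lattice $Q$. Write $(\alpha_i,\alpha_j)=d_ia_{ij}$ with coprime positive integers $d_i$, and let $d=\max d_i$. Following \cite{HP}, let $E$ be the matrix of the Euler form:
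$$
E_{ii}=d_i,\qquad E_{ij}=d_ia_{ij}\ \ (i<j),\qquad E_{ij}=0\ \ (i>j).
$$
Let $r=\theta^y$ and $s=\theta^z$ be as in the introduction. We assume only that $r^{d_i}\ne s^{d_i}$ for all $i$, as the defining relations require. Put
$$
q=rs^{-1},\qquad M=yE^T-zE,\qquad q_{ij}=\theta^{M_{ij}} .
$$
Then $q_{ii}=q^{d_i}$ and $q_{ij}q_{ji}=q^{d_ia_{ij}}$, so the graph of $(q_{ij})$ is connected. Theorem \ref{known} (3) applies with the Cartan matrix $C$, except for $\g=G_2$ and $q=-1$, where it applies with the matrix of type $A_2$.

\begin{defi}
The \emph{restricted two-parameter quantum group} $\uu_{r,s}(\g)$ is the algebra $\uu$ of Subsection \ref{small} for this matrix $(q_{ij})$, where $G$ is the free $\Z/\ell$-module with basis $\om_1,\dots,\om_n,\om_1',\dots,\om_n'$. Its Borel subalgebra is $\mathfrak b=\B(V^+)\#\K\Gamma$, where $\Gamma=\langle\om_1,\dots,\om_n\rangle$.
\end{defi}

\begin{remark}
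The usual generators are $e_i$ and $f_i=(s^{d_i}-r^{d_i})^{-1}\bar f_i\om_i'$. In \cite{BW,HW1,HW2,CHW} the restricted quantum group is defined by setting the $\ell$th powers of the root vectors equal to $0$. When all $q^{d_i}$ have order $\ell$, those Hopf algebras map onto ours and have the same dimension $\ell^{\dim\g+n}$, so they coincide with ours.

When some $q^{d_i}$ has order $k<\ell$, the $\ell$th powers do not generate a Hopf ideal, because $\Delta(e_i^\ell)$ contains $e_i^{\ell-k}\om_i^k\ot e_i^k$ with coefficient $\ell/k$. The Nichols relations give a Hopf algebra in every case.
\end{remark}

Let $\Lambda=Q/\ell Q=(\Z/\ell)^n$. For $\alpha=\sum k_i\alpha_i$, put $\om_\alpha=\prod\om_i^{k_i}$, and define $\om'_\alpha$ and $\chi_\alpha$ in the same way. Then
\begin{equation}\label{chi}
\chi_\alpha(\om_i)=\theta^{(M\alpha)_i},\qquad\chi_\alpha(\om_i')=\theta^{-(M^T\alpha)_i}.
\end{equation}
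We shall use the fact that a free submodule of a finite free $\Z/\ell$-module has a free complement.

\begin{theorem}\label{twist}
The following conditions are equivalent:

$(1)$ $\uu_{r,s}(\g)$ is quasitriangular;

$(2)$ $\uu_{r,s}(\g)$ has a factorizable $R$-matrix;

$(3)$ $\uu_{r,s}(\g)$ is isomorphic to a Drinfel'd twist of $D(\mathfrak b)$;

$(4)$ $\ker M\cap\ker M^T=0$ in $\Lambda$.

\noindent When they hold, $\uu_{r,s}(\g)$ has exactly $2\ell^{n^2}$ $R$-matrices.
\end{theorem}
\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear. By \eqref{chi}, (4) says that $\alpha\mapsto\chi_\alpha$ is injective on $\Lambda$. If (1) holds, there is an admissible $\beta$ by Theorem \ref{allR}. Then $K_{\chi_\alpha}=\om_\alpha$, which gives (4).

Assume (4), and write $\widehat G=\chi_\Lambda\times\Xi$ with $\Xi$ free of rank $n$. A bicharacter is admissible if and only if
$$
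\beta(\mu,\chi_\alpha)=\mu(\om_\alpha)^{-1},\qquad\beta(\chi_\alpha,\mu)=\mu(\om_\alpha')\qquad(\alpha\in\Lambda,\ \mu\in\widehat G).
$$
These two prescriptions agree on $\chi_\Lambda\times\chi_\Lambda$, and they leave $\beta$ arbitrary on $\Xi\times\Xi$. So there are $\ell^{n^2}$ admissible bicharacters, and the count follows from Theorem \ref{allR}.

It remains to prove (3), for which we use a twist in the group algebra as in \cite{Re}. By \eqref{dual} and \eqref{cross}, $D(\mathfrak b)$ is the algebra of Subsection \ref{small} for the same matrix $(q_{ij})$ and for
$$
\widetilde G=\Gamma\times\widehat\Gamma,\qquad\tilde\om_i=\om_i,\qquad\tilde\om_i'=\gamma_{\chi_i|\Gamma},\qquad
\tilde\chi_i(g\gamma_\lambda)=\chi_i(g)\lambda(\om_i)^{-1}.
$$
Consider the maps $\kappa=(\chi_i)_i:G\to\langle\theta\rangle^n$ and $\tilde\kappa=(\tilde\chi_i)_i:\widetilde G\to\langle\theta\rangle^n$. The first is onto by (4), and the second is onto already on $\widehat\Gamma$. The elements $\zeta_i=\om_i\om_i'^{-1}$ form a basis of a free submodule $Z\subset G$, and the elements $\tilde\zeta_i=\tilde\om_i\tilde\om_i'^{-1}$ form a basis of a free submodule $\widetilde Z\subset\widetilde G$. We have $\kappa(\zeta_i)=\tilde\kappa(\tilde\zeta_i)$.

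Choose free complements $F$ and $\widetilde F$. Both have rank $n$ and map onto $T=\langle\theta\rangle^n/\kappa(Z)$. Two such surjections differ by an isomorphism $\widetilde F\to F$. Indeed, on each primary component we may lift a minimal generating set of $T$, and complete the lifts to a basis by elements of the kernel. Correct this isomorphism on a basis of $\widetilde F$ by suitable elements of $Z$, and extend it by $\tilde\zeta_i\mapsto\zeta_i$. We obtain an isomorphism $\widetilde G\to G$ under which $\tilde\chi_i=\chi_i$ and $\tilde\zeta_i=\zeta_i$.

With this identification, put $c_i=\om_i\tilde\om_i^{-1}=\om_i'\tilde\om_i'^{-1}$. Then $\chi_j(c_i)=1$ for all $i,j$, so the $c_i$ are central. Define $c_\alpha$ multiplicatively, and set
$$
J=\sum_{\alpha\in\Lambda,\ \xi\in\Xi}1_{\chi_\alpha\xi}\ot c_\alpha .
$$
This element comes from a bicharacter of $\widehat G$, so it is a twist. For $x$ of weight $\chi_\alpha$ we have $J(x\ot1)J^{-1}=x\ot c_\alpha$ and $J(1\ot x)J^{-1}=1\ot x$.

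Hence, for the coproduct $J\Delta(\cdot)J^{-1}$, the elements $e_ic_i^{-1}$ and $\bar f_ic_i$ are skew-primitive of degrees $\tilde\om_i$ and $\tilde\om_i'^{-1}$. They satisfy \eqref{ef} and the Nichols relations, because the $c_i$ are central and the Nichols relations are multihomogeneous. So $D(\mathfrak b)$ maps onto the twist of $\uu_{r,s}(\g)$ by $J$, and the dimensions are equal.
\end{proof}

\begin{theorem}\label{double}
$\uu_{r,s}(\g)$ is isomorphic to the Drinfel'd double of some Hopf algebra if and only if $(\det M,\ell)=1$. In this case $\uu_{r,s}(\g)\cong D(\mathfrak b)$.
\end{theorem}
\begin{proof}
If $M$ is invertible modulo $\ell$, then the $\chi_i|_\Gamma$ form a basis of $\widehat\Gamma$. So the presentation of $D(\mathfrak b)$ in the previous proof is that of $\uu_{r,s}(\g)$.

Conversely, a double has an $R$-matrix with $H_+\cap H_-=\K$. After reversing it if necessary, we may assume that it is some $R_\beta$. By Lemma \ref{toral} (1), $G_+$ contains all $\om_i$ and $G_-$ contains all $\om_i'$. Since $G_+\cap G_-=1$, we get $G_+=\Gamma$. If $M\alpha=0$ in $\Lambda$, then $\chi_\alpha$ is trivial on $G_+$. The same lemma gives $\om'_\alpha=L_{\chi_\alpha}=1$, so $\alpha=0$.
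\end{proof}

\begin{coro}\label{arith}
$\uu_{r,s}(\g)$ is quasitriangular if and only if the following three conditions hold:

$(\mathrm{i})$ $(\ell,d)=1$;

$(\mathrm{ii})$ $\gcd(\ell,\,y+z,\,\det C)=1$;

$(\mathrm{iii})$ $(\ell,\,y-z)=1$ in case $n$ is odd or $\g$ is of type $D$.
\end{coro}
\begin{proof}
Condition (4) of Theorem \ref{twist} says that $M$ and $M^T$ have no common null vector over $\mathbb F_p$, for every prime $p\mid\ell$. By the definition of $\ell$, $p$ does not divide both $y$ and $z$.

If $p\mid d$, the row and the column of $E$ belonging to a long simple root vanish modulo $p$, and (4) fails. So let $p\nmid d$. Then $E$ is invertible over $\mathbb F_p$. If $y^2\not\equiv z^2$, a common null vector $v$ satisfies $(y^2-z^2)Ev=0$, so $v=0$.

If $y\equiv-z$, then $M\equiv M^T\equiv y(E+E^T)$, which is singular if and only if $p\mid\det C$.

If $y\equiv z$, then $M\equiv-M^T\equiv y(E^T-E)$. Since the Dynkin diagram is a tree, $\det(E^T-E)$ is a power of $d$ if the diagram has a perfect matching, and is $0$ otherwise. A perfect matching exists exactly when $n$ is even and the type is not $D$.
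\end{proof}

In type $D$, some authors use a different integer matrix $E$ with the same symmetrization (see \cite{BGH}). Theorems \ref{twist}, \ref{double} and \ref{ribrs} hold for that choice too, with the same proofs.

\section{Factorizability and ribbon elements}

We return to an arbitrary quasitriangular datum $\D$, and write $R=R_\D$. The following criterion extends the one in \cite{LO} for small quantum groups, and is proved by a similar computation.

\begin{theorem}\label{fact}
$(\uu(\D),R_\D)$ is factorizable if and only if every element of $G$ has the form $K_\chi L_\chi^{-1}$. In this case $G$ is abelian and $W=0$.
\end{theorem}
\begin{proof}
The elements $K_\chi L_\chi^{-1}$ form a normal subgroup $G_0\subseteq N$ of $G$, and
$$
\Omega:=(R_0)_{21}R_0=\sum_\chi K_\chi^{-1}L_\chi\ot1_\chi .
$$
There is a Hopf algebra surjection $\pi:\uu(\D)\to\K[G/G_0]$ with $\pi(Y)=0$. By \eqref{R1},
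$$
(\pi\ot\id)(R_{21}R)=(\pi\ot\id)(\Omega)=1\ot1 .
$$
So $G=G_0$ if $R$ is factorizable.

Conversely, let $G=G_0$. Then $G=N$, and $\chi\mapsto K_\chi L_\chi^{-1}$ is bijective. Hence $\Omega$ is nondegenerate in $\K G\ot\K G$, and $W=0$ by $(D2)$. The elements $\bar b_j=\Psi(b_j')$ form a basis of $\B(V^*)$. If $b_j$ has weight $\nu_j$, then $\bar b_j$ has weight $\nu_j^{-1}$. From \eqref{RD} and \eqref{move} we get
$$
R_{21}R=\sum_{i,j}(\bar b_i\ot b_i)\,(L_{\nu_i}K_{\nu_j}^{-1}\ot1)\,\Omega\,(b_j\ot\bar b_j).
$$
By Theorem \ref{exist} (1), $\uu(\D)=\bigoplus\bar b_i\,\K G\,b_j=\bigoplus b_i\,\K G\,\bar b_j$. With respect to these two decompositions, $R_{21}R$ is block diagonal with nondegenerate blocks.
\end{proof}

Write $R=\sum R^{(1)}\ot R^{(2)}$, and let $u=\sum S(R^{(2)})R^{(1)}$ be the Drinfel'd element. Then $S^2(x)=uxu^{-1}$, and $uS(u)^{-1}$ is group-like. A \emph{ribbon element} is a central element $v$ with
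$$
v^2=uS(u),\qquad S(v)=v,\qquad\varepsilon(v)=1,\qquad\Delta(v)=(R_{21}R)^{-1}(v\ot v).
$$
By Kauffman and Radford \cite{KR}, the ribbon elements are exactly the elements $h^{-1}u$, where $h$ is group-like, $h^2=uS(u)^{-1}$, and $S^2(x)=hxh^{-1}$ for all $x$. For doubles, related criteria were obtained in \cite{Bu,LS}.

\begin{theorem}\label{ribbon}
Let $\delta$ be the weight of the top component of $\B(V)$. The ribbon elements of $(\uu(\D),R_\D)$ are the elements $h^{-1}u$, where $h$ runs over the central elements of $G$ such that

$(1)$ $h^2=K_\delta L_\delta^{-1}$;

$(2)$ $h$ acts on the vectors of weight $\chi$ in $V\oplus W$ by the scalar $\chi(K_\chi)^{-1}$.
\end{theorem}
\begin{proof}
For $x$ of degree $g$ we have $S^2(x)=g^{-1}xg$. By \eqref{KL}, the action of $S^2$ on $V^*$ is contragredient to its action on $V$. So $h\in G$ implements $S^2$ if and only if it is central and satisfies (2). It remains to prove that $uS(u)^{-1}=K_\delta L_\delta^{-1}$.

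Since $R$ lies in the tensor square of the Hopf subalgebra generated by $N$ and $Y$, we may assume $G=N$. Put $u_0=\sum_\lambda\beta(\lambda,\lambda)^{-1}1_\lambda$, so that $S(u_0)=u_0$. By \eqref{R1},
$$
u-u_0\in\uu(\D)\,(V\oplus W),\qquad S(u)-u_0\in\uu(\D)\,(V^*\oplus W).
$$

Fix $\mu\in\widehat N$ and put $\lambda=\mu\delta$. The module induced from the character $\gamma_\lambda$ of $A$ is free over $\B(V^*)$ on a vector $v_\lambda$ of weight $\lambda$, which is killed by $V\oplus W$. Let $b$ span the top component of $\B(V^*)$. Then $b$ has weight $\delta^{-1}$, and $S^2(b)=\epsilon b$ for a scalar $\epsilon$. The nonzero vector $bv_\lambda$ has weight $\mu$. It is killed by $V^*$, and by $W$ in view of \eqref{ferm}. Hence
$$
u\,bv_\lambda=S^2(b)\,uv_\lambda=\epsilon\,\beta(\lambda,\lambda)^{-1}bv_\lambda,\qquad
S(u)\,bv_\lambda=\beta(\mu,\mu)^{-1}bv_\lambda .
$$
As $uS(u)^{-1}\in N$, we obtain
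$$
\mu\bigl(uS(u)^{-1}\bigr)=\epsilon\,\beta(\mu,\mu)\,\beta(\mu\delta,\mu\delta)^{-1}
=\epsilon\,\beta(\delta,\delta)^{-1}\mu(K_\delta L_\delta^{-1})
$$
for all $\mu$. Taking $\mu=1$ gives $\epsilon=\beta(\delta,\delta)$, and the claim follows.
\end{proof}

Let $\rho$ be the half sum of the positive roots of $\g$.

\begin{theorem}\label{ribrs}
Let $R$ be any $R$-matrix of $\uu_{r,s}(\g)$, and let $m$ be the order of $rs^{-1}$. If $m$ is odd or $\rho\in Q$, then $(\uu_{r,s}(\g),R)$ has exactly $(2,\ell)^n$ ribbon elements. Otherwise it has none.
\end{theorem}
\begin{proof}
The ribbon elements for the reverse of $R$ are the inverses of those for $R$, so we may assume $R=R_\beta$. By Corollary \ref{arith}, $(\ell,d)=1$. Hence $q^{(\alpha,\alpha)/2}$ has order $m$ for every root $\alpha$.

Leave aside for the moment the case $\g=G_2$, $m=2$. By Theorem \ref{known} (3), the top component of $\B(V^+)$ has degree $\sigma=(m-1)2\rho\in Q$. By Theorem \ref{ribbon}, we have to count the elements $h\in G$ with
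\begin{equation}\label{h}
h^2=\om_\sigma\om_\sigma'^{-1},\qquad\chi_i(h)=q^{-d_i}\quad(1\le i\le n).
\end{equation}
If $m$ is even and $\rho\notin Q$, then $\ell$ is even and $\sigma\notin2Q$. So $\om_\sigma\om_\sigma'^{-1}$ is not a square in $G$.

Otherwise $\nu=(m-1)\rho$ lies in $Q$, and $h=\om_\nu\om_\nu'^{-1}$ is a solution, since
$$
\chi_i(h)=q^{(\nu,\alpha_i)}=q^{(m-1)d_i}=q^{-d_i}.
$$
The solutions form a coset of the $2$-torsion subgroup of $\bigcap_i\ker\chi_i$. By Theorem \ref{twist} (4), this intersection is isomorphic to $(\Z/\ell)^n$, which gives the count.

Finally, let $\g=G_2$ and $m=2$. Here $\rho\in Q$, the Nichols algebra is of type $A_2$, and \eqref{h} is to be solved with $\sigma=2\alpha_1+2\alpha_2$. The same argument applies with $\nu=\alpha_1+\alpha_2$, because both $(\nu,\alpha_i)$ are odd.
\end{proof}

In type $G_2$ we have $d=3$, $\det C=1$, $\rho=5\alpha_1+3\alpha_2\in Q$, and
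$$
M=\begin{pmatrix}y-z&3z\\-3y&3(y-z)\end{pmatrix},\qquad\det M=3(y^2+yz+z^2).
$$
Theorems \ref{twist}, \ref{double} and \ref{ribrs} and Corollary \ref{arith} now give the sharp form of \cite[Theorem 5.2 and Corollary 6.8]{HW1} (in the numbering of the arXiv version).

\begin{coro}\label{G2}
Let $r=\theta^y$ and $s=\theta^z$ be roots of unity with $r^3\ne s^3$, and let $\ell$ be the least common multiple of their orders.

$(1)$ If $3\mid\ell$, then $\uu_{r,s}(G_2)$ is not quasitriangular.

$(2)$ If $3\nmid\ell$, then $\uu_{r,s}(G_2)$ is a Drinfel'd twist of $D(\mathfrak b)$, and so it has a factorizable $R$-matrix. It has exactly $2\ell^4$ $R$-matrices. Each of them has exactly one ribbon element if $\ell$ is odd, and exactly four if $\ell$ is even.

$(3)$ $\uu_{r,s}(G_2)$ is isomorphic to a Drinfel'd double if and only if
$$
\bigl(3(y^2+yz+z^2),\,\ell\bigr)=1 .
$$
\end{coro}

For example, if $\theta$ has order $7$, then $\uu_{\theta,\theta^2}(G_2)$ is a factorizable ribbon Hopf algebra of dimension $7^{16}$ which is not the double of any Hopf algebra.

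\bigskip
\end{document}
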